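\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,geometry,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\bg}{\bar g}
\newcommand{\bR}{\bar R}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\mathcal D}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\md}{\mathrm d}

\title{Background Independence at all conformal levels:\\
Complete bi-metric trajectories,\\ and why two parameters label them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An asymptotically safe theory of gravity is Background Independent only if its
renormalization group trajectory restores split-symmetry in the infrared. Becker
and Reuter found such trajectories numerically in a truncation with four
couplings, which resolves the relative conformal factor $\Omega$ of the two
metrics to first order. We treat all orders in $\Omega$. The inverse Newton
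constant and the vacuum energy are replaced by arbitrary functions of $\Omega$,
graviton and ghost loops are included, and both functions act back on the flow.
For the resulting nonlinear partial differential equations in four dimensions we
prove that every Newton constant $G>0$ and every cosmological constant $\Lambda$,
of either sign, belong to a complete trajectory. It emanates from a non-Gaussian
fixed point, obeys the background scale Ward identity at all scales, and ends at
the Einstein-Hilbert action of the dynamical metric alone. The fixed point has a
continuum of relevant perturbations. Only two of them are compatible with the
Ward identity, with critical exponents $4$ and approximately $2.21$. Within an
explicit class of regular solutions, split-symmetry restoration at the canonical
rate determines the trajectory uniquely, and so implies both Asymptotic Safety
and the Ward identity. All results are obtained analytically. They concern a
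truncated flow, in which the traceless fluctuations are not resolved level by
level.
\end{abstract}

\section{Introduction}

No prediction of a quantum theory of gravity should depend on a metric chosen in
advance. In the approach based on the Effective Average Action (EAA) \cite{mr},
this requirement of {\it Background Independence} has to be met although a
background metric $\bg_{\mu\nu}$ is needed to fix the gauge and to define the
cutoff. The EAA is therefore a functional $\Gamma_k[g,\bg]$ of two metrics. It
obeys the renormalization group (RG) equation \cite{wett,mr}
\begin{equation}\label{frge}
\partial_t\Gamma_k=\tfrac12\,\mathrm{STr}\Big[\big(\Gamma_k^{(2)}+\mathcal R_k\big)^{-1}
\partial_t\mathcal R_k\Big],\qquad t=\ln k .
\end{equation}
An acceptable solution must satisfy one condition at each end. For $k\to\infty$
it must approach a fixed point, which is Asymptotic Safety. For $k\to0$ its
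gravitational part must cease to depend on $\bg$ at fixed $g$, which is the
restoration of {\it split-symmetry}.

Becker and Reuter \cite{BR}, building on \cite{bimetric}, showed that both
conditions can hold together. Their ansatz is a sum of Einstein-Hilbert actions
for $g$ and for $\bg$. They set $g=e^{2\Omega}\bg$, expanded \eqref{frge} to first
order in $\Omega$, and found a two-parameter family of trajectories with both
properties. Three questions remained.

\noindent{\bf (i)} All couplings of level $p\ge1$, that is, of order $p$ in the
fluctuation field, were identified with each other. Without this identification
split-symmetry amounts to infinitely many conditions.

\noindent{\bf (ii)} The two couplings which measure the symmetry breaking did not
enter the functional trace. The symmetry could thus be restored by choosing two
constants of integration, with no effect on the other couplings.

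\noindent{\bf (iii)} The trajectories of the dynamical couplings were found
numerically. Those with a positive cosmological constant end at a singularity,
and their continuation to $k=0$ was a hypothesis.

Later work has approached these questions from several sides. The four-coupling
analysis was repeated with the exponential parametrization in \cite{nink}. Vertex
expansions distinguish the levels up to four, including traceless fluctuations
and momentum dependence, and tune finitely many couplings numerically
\cite{vertex}. Knorr \cite{knorr} retained a full potential for the trace
fluctuation and found a fixed point numerically, with the Newton coupling treated
as a parameter. He left open whether the infrared condition on the potential can
be met on the critical hypersurface, and suggested that it might reduce
infinitely many relevant directions to finitely many.

A second line of work imposes the modified split Ward identity. In conformally
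reduced gravity, where there are no gravitons, it can be solved together with the
flow \cite{DM}, but it may forbid fixed points or overconstrain the system
\cite{LMS}. In full gravity the identity for constant rescalings of $\bg$ was
derived and solved by Morris \cite{morris}, by Percacci and Vacca \cite{PV}, and by
Ohta \cite{ohta}. Where these papers close the flow equation, they do so by a
single-metric approximation. Most recently, Ihssen et al.\ \cite{pirg} absorbed the
symmetry breaking into a scale dependent field redefinition and found a fixed
point in the Einstein-Hilbert approximation. Their functional differs from the
EAA of the fundamental fields considered here. See \cite{review} for a current
review. To our knowledge, no complete trajectory has been constructed which
includes graviton loops and restores split-symmetry for infinitely many
back-reacting couplings.

This paper has two aims.

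\noindent{\bf (1)} We derive a closed flow for two arbitrary functions of $\Omega$,
with the Hessian computed from the ansatz itself. The ingredients of the scheme
are known: a parametrization in which the volume element is linear in the
fluctuation, due to Falls \cite{falls}, adjustable endomorphisms in the cutoff
operators \cite{OPV}, and the sharp cutoff \cite{sharp}.

\noindent{\bf (2)} We solve the two-sided boundary value problem for this flow.
{\it For every $G>0$ and every real $\Lambda$ there is exactly one asymptotically
safe trajectory which obeys the background scale Ward identity and tends, at all
orders in $\Omega$, to the Einstein-Hilbert action with couplings $G$ and
$\Lambda$.} Within our truncation this settles {\bf (i)}--{\bf (iii)}, and it
realizes the reduction of parameters suggested in \cite{knorr}.

The truncation is set up in {\bf Section \ref{s:trunc}}, and its RG equations are
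given in {\bf Section \ref{s:eq}}. No approximation is made after that point.
{\bf Section \ref{s:fp}} treats the fixed point, and {\bf Section \ref{s:main}}
proves existence and uniqueness of the trajectories. {\bf Section \ref{s:sm}}
compares them with the single-metric approximation, and {\bf Section \ref{s:end}}
summarizes. One estimate is deferred to the {\bf Appendix}.

\section{The two-function truncation}\label{s:trunc}

\subsection{The ansatz for $\Gamma_k$}

We work in four Euclidean dimensions and write
\begin{equation}
g_{\mu\nu}=e^{2\Omega}\hat g_{\mu\nu},\qquad
\hat g_{\mu\nu}=\bg_{\mu\rho}(e^{h})^\rho{}_\nu,\qquad h^\mu{}_\mu=0,\qquad
\chi\equiv e^{4\Omega}=\sqrt g/\sqrt{\bg}\,.
\end{equation}
The quantum fields are $h^\mu{}_\nu$ and $\chi-1$. The cutoff action is quadratic
in them, and $\Gamma_k^{(2)}$ is taken with respect to them. As in \cite{falls},
the term $\int\sqrt g$ is then linear in the fields and drops out of the Hessian.

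Our ansatz is $\Gamma_k=\Gamma_k^{\rm grav}+\Gamma^{\rm gf}+\Gamma^{\rm gh}$ with
\begin{equation}\label{ansatz}
\Gamma_k^{\rm grav}=\int\md^4x\sqrt{\bg}\,\Big\{V_k(\Omega)-f_k(\Omega)
\big[R(\hat g)+6\,\hat g^{\mu\nu}\partial_\mu\Omega\,\partial_\nu\Omega\big]\Big\}.
\end{equation}
The gauge fixing term is $\frac1{2\alpha}\int\sqrt{\bg}\,\bg^{\mu\nu}F_\mu F_\nu$
with $F_\mu=\bar D_\nu h^\nu{}_\mu$, in the Landau limit $\alpha\to0$. The ghost
action is the classical one. As in \cite{BR}, split-symmetry is demanded of
$\Gamma_k^{\rm grav}$ only.

We have $\sqrt g\,R(g)=\sqrt{\bg}\,e^{2\Omega}[R(\hat g)+6(\partial\Omega)^2]$ up to
a total derivative. Hence \eqref{ansatz} equals
$-\frac1{16\pi G}\int\sqrt g\,(R-2\Lambda)$ for
\begin{equation}\label{split}
f(\Omega)=\frac{e^{2\Omega}}{16\pi G},\qquad V(\Omega)=\frac{\Lambda\,e^{4\Omega}}{8\pi G}.
\end{equation}
It is then invariant under arbitrary local changes of $\bg$. Conversely,
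invariance under constant rescalings of $\bg$ already forces
$f\propto e^{2\Omega}$ and $V\propto e^{4\Omega}$.

\subsection{The level expansion}

We define the couplings of level $p=0,1,2,\dots$ by
\begin{equation}\label{levels}
\frac1{16\pi G_k^{(p)}}=2^{-p}\,\partial_\Omega^pf_k(0),\qquad
\frac{\Lambda_k^{(p)}}{8\pi G_k^{(p)}}=4^{-p}\,\partial_\Omega^pV_k(0).
\end{equation}
For \eqref{split} they do not depend on $p$. The ansatz of \cite{BR} gives
$f_k=e^{2\Omega}/16\pi G_k^{\rm Dyn}+1/16\pi G_k^{\rm B}$ at $h=0$ and constant
$\Omega$, and similarly for $V_k$, so \eqref{levels} reproduces its level
couplings. In \eqref{ansatz} all of them are independent.

Following \cite{bimetric,BR}, we evaluate \eqref{frge} at $g=e^{2\Omega}\bg$ with
constant $\Omega$ and vanishing ghosts. We take $\bg$ to be a round sphere and keep
the terms of order zero and one in its curvature $\bR$. We do not expand in
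$\Omega$.

The continuation of $\Gamma_k$ away from these configurations is a closure
assumption, here as in \cite{BR}. In \eqref{ansatz} the kinetic terms of $h$ and
$\Omega$ are normalized by $f_k$, whereas in \cite{BR} they are normalized by the
level-one coupling. Our theory space thus contains theirs after the projection,
but not before it. The choice matters. We shall see that the Ward identity makes
$f_k$ independent of $\Omega$ at a fixed point, so a graviton kinetic term tied to
$\partial_\Omega f_k$ would vanish there.

\subsection{The Hessian operator}

Let $\Delta=-\bar D^2$. We decompose $h$ into its transverse-traceless (TT) part
and a gauge part
$(L\xi)_{\mu\nu}=\bar D_\mu\xi_\nu+\bar D_\nu\xi_\mu-\frac12\bg_{\mu\nu}\bar D\cdot\xi$.
The only mixing of $h$ with $\chi$ comes from
$\delta R(\hat g)=\bar D^\mu F_\mu$. It vanishes for TT tensors, and for the gauge
part it is suppressed as $\alpha\to0$. Three sectors remain.

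\noindent{\bf (A) Gravitons.} The second variation of $R(\hat g)$ gives the TT
block $\frac12f_k\,(\Delta+\bR/6)$.

\noindent{\bf (B) The volume element.} We have
$\partial_\chi^2=e^{-8\Omega}\cD/16$, where
\begin{equation}
\cD\equiv\partial_\Omega^2-4\partial_\Omega .
\end{equation}
The $\chi\chi$ block is therefore
\begin{equation}\label{hesschi}
-\tfrac34\,e^{-8\Omega}\Big[f_k\Delta-\tfrac1{12}\cD V_k+\tfrac1{12}\bR\,\cD f_k\Big].
\end{equation}
Through $\cD V_k$ and $\cD f_k$, level $p+2$ enters the flow of level $p$.

\noindent{\bf (C) Gauge modes and ghosts.} At $h=0$ a diffeomorphism changes $h$ by
$L\xi$, whatever the value of $\Omega$. The Faddeev-Popov operator is thus
$-\bar D\cdot L$. It equals $\Delta-\bR/4$ on transverse vectors, and
$\frac32(\Delta-\bR/3)$ on the scalar potential of longitudinal ones. The gauge
fixing term has the same spectrum on the modes $L\xi$, up to a constant factor.
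We use the same cutoff for both, so this operator appears in \eqref{frge} with the
net weight $\frac12-1=-\frac12$.

\subsection{Evaluating the traces}

Let $j=2,1,0$ denote TT tensors, transverse vectors and scalars on $S^4$. Their
heat kernel traces are \cite{LR}
\begin{equation}
\Tr_je^{-\tau\Delta}=\frac{\Vol}{16\pi^2\tau^2}\big[n_j+b_j\tau\bR+O(\tau^2\bR^2)\big],
\end{equation}
with $(n_j,b_j)=(5,-\frac56),\,(3,\frac14),\,(1,\frac16)$, respectively. Omitting
finitely many modes affects only the order $\Vol\,\bR^2$. We cut off the spectra
of $\Delta_j=\Delta+(b_j/n_j)\bR$, that is,
\begin{equation}
\Delta_2=\Delta-\bR/6,\qquad \Delta_1=\Delta+\bR/12,\qquad \Delta_0=\Delta+\bR/6 .
\end{equation}
Their spectral densities have no term linear in $\bR$. To the order needed,
\begin{equation}
\Tr_jW(\Delta_j/k^2)=\frac{n_j\,k^4\,\Vol}{16\pi^2}\int_0^\infty\md z\,z\,W(z).
\end{equation}

Write a block of the Hessian as $C k^mH(z)$ with $z=\Delta_j/k^2$ and a field
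independent constant $C$, and take the cutoff $Ck^mr(z)$. The constant is negative
for \eqref{hesschi}, in accordance with the usual rule \cite{mr}. Let $r$ tend to
the step $\hat r\,\Theta(1-z)$, and then let $\hat r\to\infty$ \cite{sharp}.
Integration across the step gives
\begin{equation}\label{sharp}
\frac12\int_0^\infty\md z\,z\,\frac{m\,r-2zr'}{H+r}
=-\ln H(1)+\ln\hat r+\frac m4+o(1).
\end{equation}
We introduce the dimensionless functions
\begin{equation}\label{dimless}
f_k=\frac{k^2\vp}{16\pi^2},\qquad V_k=\frac{k^4v}{16\pi^2},\qquad
\psi\equiv\vp-\frac{\cD v}{12},\qquad X\equiv\frac{\cD\vp-2\vp}{12\,\psi}.
\end{equation}
The blocks then contribute as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
block & signed multiplicity & $H(1)$\\ \hline
TT tensors & $5$ & $\vp\,(1+\bR/3k^2)$\\
$\chi$ & $1$ & $e^{-8\Omega}\,\psi\,(1+X\bR/k^2)$\\
transverse gauge modes and ghosts & $-3$ & $1-\bR/3k^2$\\
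longitudinal gauge modes and ghosts & $-1$ & $1-\bR/2k^2$
\end{tabular}
\end{center}
At $\bR=0$ the propagators of all modes above the cutoff are regular if $\vp>0$ and
$\psi>0$. These two inequalities are part of what we mean by a solution.

\section{The RG equations at all levels}\label{s:eq}

\subsection{The partial differential equations}

In units of $k^4\Vol/16\pi^2$, the left-hand side of \eqref{frge} is
$(\partial_tv+4v)-(\partial_t\vp+2\vp)\bR/k^2$. Comparison with \eqref{sharp} and
the table yields
\begin{align*}
\partial_tv+4v&=-5\ln\vp-\ln\psi+8\Omega+c_0,\\
\partial_t\vp+2\vp&=\tfrac53+X+1+\tfrac12 .
\end{align*}
The constant $c_0$ collects the field independent terms of \eqref{sharp}. We
remove it by subtracting a multiple of $k^4\int\sqrt{\bg}$ from $\Gamma_k$, which
does not change the Hessian. Setting
\begin{equation}\label{defu}
v=2\Omega-u
\end{equation}
eliminates the explicit dependence on $\Omega$, and we obtain
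\begin{equation}\label{pde}
\boxed{\;
\begin{aligned}
\partial_t\vp&=-2\vp+\frac{19}6+\frac{\cD\vp-2\vp}{12\,\psi},\\
\partial_tu&=-4u+5\ln\vp+\ln\psi,
\end{aligned}
\qquad\quad \psi=\vp+\frac23+\frac{\cD u}{12}\;}
\end{equation}

\paragraph{Remarks:} The second derivatives in \eqref{pde} act as a diffusion
towards {\it increasing} $k$. This reversal is a known effect of the negative
kinetic term of the conformal factor \cite{DMS}. It is favourable here, because
split-symmetry prescribes data at $k=0$. Note also that $\cD e^{4\Omega}=0$, so any
multiple of $e^{4\Omega-4t}$ can be added to $u$. This is the cosmological term.

\subsection{The background scale Ward identity}

A rescaling $\bg\to e^{2\epsilon}\bg$ at fixed $g$ shifts $\Omega$ by $-\epsilon$,
and for a suitable cutoff it is equivalent to $k\to e^\epsilon k$
\cite{morris,PV,ohta}. With our variables there is one additional term. Since
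$\chi\to e^{-4\epsilon}\chi$, the height $\hat r$ of the $\chi$ cutoff is in effect
multiplied by $e^{-8\epsilon}$. This changes $\Gamma_k$ by $-4\epsilon$ for each of
the $k^4\Vol/32\pi^2$ suppressed scalar modes. The identity therefore reads
$(\partial_t+\partial_\Omega)\vp=0$ and $(\partial_t+\partial_\Omega)v=2$, or
\begin{equation}\label{ward}
(\partial_t+\partial_\Omega)\vp=0,\qquad(\partial_t+\partial_\Omega)u=0 .
\end{equation}
Below, `the Ward identity' always means \eqref{ward}. It says that $\vp$ and $u$
are functions of $y=\Omega-t+{\rm const}$. The ultraviolet is then at
$y\to-\infty$ and the infrared at $y\to+\infty$.

Let a prime denote $\md/\md y$, and put $w=5\ln\vp+\ln\psi$. The flow \eqref{pde}
becomes
\begin{equation}\label{tw}
\vp'=2\vp-\tfrac{19}6-X,\qquad u'=4u-w .
\end{equation}
The second equation gives $\cD u=-w'$, and hence $\psi=\vp+\frac23-w'/12$. With
$a=\vp'/\vp$ and $\vp''=4\vp'+2\vp+12\psi X$ we arrive at the autonomous system
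\begin{subequations}\label{ode}
\begin{align}
\vp'&=a\,\vp,\\
a'&=2+4a-a^2+12\psi\Big(2-a-\frac{19}{6\vp}\Big),\label{odea}\\
\psi'&=\psi\,\big(12\vp+8-5a-12\psi\big).\label{odepsi}
\end{align}
\end{subequations}
The steps can be reversed. Every solution of \eqref{ode} with $\vp,\psi>0$,
together with any solution of $u'=4u-w$, solves both \eqref{pde} and \eqref{ward}.

We shall also need the equations for $X=(2-a)\vp-\frac{19}6$ and for
$\zeta\equiv\vp/\psi$. They follow directly from \eqref{ode}:
\begin{equation}\label{Xzeta}
X'=-2\vp(1+a)-12\psi X,\qquad \zeta'=-12\vp(\zeta-1)-(8-6a)\zeta .
\end{equation}

\section{The fixed point of the RG flow}\label{s:fp}

\subsection{Location}

A fixed point which obeys \eqref{ward} has constant $\vp$ and $u$. Then
$\psi=\vp+\frac23$, and the first equation of \eqref{pde} reduces to
\begin{equation}
P(\vp)\equiv18\vp^2-15\vp-19=0 .
\end{equation}
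There is exactly one positive root:
\begin{equation}\label{fp}
\vp_*=\frac{5+\sqrt{177}}{12}\approx1.525,\qquad
s\equiv12\psi_*=13+\sqrt{177}\approx26.30 .
\end{equation}
Furthermore $u_*=w_*/4$ and $X_*=-\vp_*/6\psi_*$. We note the relations
\begin{equation}\label{rel}
s^2=26s+8,\qquad 12\vp_*=s-8,\qquad 38\,\psi_*/\vp_*=2s+2 .
\end{equation}

The fixed point is non-Gaussian. The gravitons interact with the dimensionless
Newton constant $k^2G_k^{(0)}=\pi/\vp_*\approx2.06$, and the potential is
$v_*=\frac12\ln\chi+{\rm const}$. The coefficients $1/(k^2G_k^{(p)})$ with $p\ge1$
vanish there. The fixed point action is thus far from the split-symmetric form
\eqref{split}.

\subsection{Critical exponents}

\noindent{\bf (A) Without the Ward identity.} We linearize \eqref{pde} with
$(\delta\vp,\delta u)\propto e^{\kappa\Omega-\theta t}$, and put
$d=\kappa^2-4\kappa$ and $x=\theta+d/s$. Using $12X_*=-2+16/s$ we find
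\[
\Big(x-2-\frac{16}{s^2}\Big)\delta\vp=\frac{X_*d}{s}\,\delta u,\qquad
(x-4)\,\delta u=-\Big(\frac5{\vp_*}+\frac1{\psi_*}\Big)\delta\vp .
\]
A nonzero solution exists if
\begin{equation}\label{disp}
\Big(x-2-\frac{16}{s^2}\Big)(x-4)=\frac{12-16/s}{s^2}\;d .
\end{equation}
The coefficient of $d$ lies between $0$ and $1/56$. Completing the square gives
$|x-3-8/s^2|\le1+|d|/112$. For the bounded perturbations, $\kappa=iq$ with real $q$,
it follows that
\begin{equation}
{\rm Re}\,\theta\ \ge\ 2+\frac{q^2}{27}-\frac{q^2+4|q|}{112}\ >\ 1.9 .
\end{equation}
So {\it every Fourier mode of $\vp$ and $u$ is relevant}. At the linearized level,
Asymptotic Safety by itself leaves two whole functions undetermined. A similar
continuum is known from conformally reduced gravity \cite{DMS}.

\medskip
\noindent{\bf (B) With the Ward identity.} The Jacobian of \eqref{ode} at
$(\vp_*,0,\psi_*)$ is
\[
\begin{pmatrix}
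0&\vp_*&0\\ 38\psi_*/\vp_*^2&4-s&-2/\psi_*\\ s&-5\psi_*&-s
\end{pmatrix}.
\]
By \eqref{rel}, its characteristic equation is
\begin{equation}\label{cubic}
\theta^3+(2s-4)\,\theta^2+(20s-4)\,\theta-(52s+32)=0 .
\end{equation}
The left-hand side increases for $\theta>0$ and changes sign between $2.20$ and
$2.21$. Call this root $\theta_1$. The other two roots have a negative sum and a
positive product, so their real parts are negative. The equilibrium is therefore
hyperbolic, with a one-dimensional unstable manifold. Its tangent is
\begin{equation}\label{tangent}
\delta\vp=1,\qquad\delta a=\frac{\theta_1}{\vp_*}>0,\qquad
\delta\psi=\frac{s-5\psi_*\theta_1/\vp_*}{s+\theta_1}<1 .
\end{equation}
The homogeneous solution $e^{4y}$ of the equation for $u$ supplies a second
exponent, $\theta_2=4$. As a check, setting $\kappa=\theta$ in \eqref{disp} gives
$\theta=4$ or \eqref{cubic}.

\medskip
\noindent{\bf Summary:} {\it Exactly two relevant perturbations obey the Ward
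identity. Their exponents are $\theta_1\approx2.21$ and $\theta_2=4$.}

\section{Can split-symmetry be restored at all levels?}\label{s:main}

We now follow the unstable manifold into the infrared. We call the branch which
leaves the fixed point along \eqref{tangent} the {\it upper branch}.

\subsection{A trapping region}

We claim that along the whole upper branch
\begin{equation}\label{trap}
\vp>\vp_*,\quad 0<a<2,\quad\psi<\vp+\tfrac23,\quad\zeta<\tfrac43,\quad
-\tfrac23<X<0,\quad\psi>2 .
\end{equation}
Close to the fixed point, the inequalities $\vp>\vp_*$, $a>0$ and
$\psi<\vp+\frac23$ follow from \eqref{tangent}. The others hold strictly at the
fixed point itself.

Suppose there is a first value of $y$ at which \eqref{trap} fails. There all the
inequalities still hold in the weak sense, and $\vp>\vp_*>\frac32$ because $\vp$
has been increasing. We exclude the possible equalities in turn, by showing that
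the flow points strictly inwards in each case.

\noindent{\bf (i)} Let $a=0$. If $\vp\ge\frac{19}{12}$, then \eqref{odea} gives
$a'\ge2$. Otherwise $\psi\le\vp+\frac23$ implies
\begin{equation}\label{apos}
a'=2-12\psi\Big(\frac{19}{6\vp}-2\Big)
\ge2-(12\vp+8)\Big(\frac{19}{6\vp}-2\Big)=\frac{4P(\vp)}{3\vp}>0 .
\end{equation}

\noindent{\bf (ii)} If $a=2$, then $a'=6-38/\zeta<0$.

\noindent{\bf (iii)} If $\psi=\vp+\frac23$, then $(\psi-\vp)'=-a(5\psi+\vp)$, which
is negative by (i).

\noindent{\bf (iv)} If $\zeta=\frac43$, then \eqref{Xzeta} gives
$\zeta'\le-4\vp+\frac{16}3<0$.

\noindent{\bf (v)} If $X=0$, then $X'=-2\vp(1+a)<0$. If $X=-\frac23$, then
$X'=8\psi-2\vp(1+a)$, which is positive by (ii) and (iv).

\noindent{\bf (vi)} Let $\psi=2$. By (v) we have $a<2-5/(2\vp)$. Hence
\eqref{odepsi} gives $\psi'/\psi>(24\vp^2-52\vp+25)/(2\vp)$, which is positive for
$\vp\ge\frac32$.

This proves \eqref{trap}. In particular $\vp$ grows at most like $e^{2y}$, and all
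three variables stay bounded on bounded intervals, with $\vp$ and $\psi$ away from
zero. {\it The upper branch exists for all real $y$ and meets no singularity of
the propagators.}

Moreover $\vp\to\infty$ as $y\to\infty$. Otherwise the orbit would be bounded, and
its limit set would be a nonempty invariant set on which $\vp$ equals a constant
larger than $\vp_*$. On this set $a=a'=0$ and $\psi\le\vp+\frac23$, in
contradiction with the computation in (i).

\subsection{The physical limit $k\to0$}

Since $X$ is bounded, the first equation of \eqref{tw} integrates to
\begin{equation}\label{rho}
\vp(y)=Ae^{2y}+\rho(y),\qquad
\rho(y)=\int_0^\infty\md x\,e^{-2x}\Big[\tfrac{19}6+X(y+x)\Big].
\end{equation}
By \eqref{trap},
\begin{equation}\label{rhobound}
\tfrac54<\rho(y)<\tfrac{19}{12}\qquad\text{for all }y .
\end{equation}
As $\vp\to\infty$, the constant $A$ is positive. We fix the origin of $y$ by $A=1$.

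The function $w$ is bounded for $y\to-\infty$ and grows at most linearly for
$y\to\infty$. The general solution of the second equation of \eqref{tw} is
therefore
\begin{equation}\label{U}
u(y)=Be^{4y}+U(y),\qquad U(y)=\int_0^\infty\md x\,e^{-4x}\,w(y+x).
\end{equation}
The functions $\rho$ and $U$ contain no free parameter.

Given $G>0$ and $\Lambda\in\mathbb R$, choose
\begin{equation}
y=\Omega-\tfrac12\ln(Gk^2/\pi),\qquad B=-2G\Lambda/\pi .
\end{equation}
Then \eqref{dimless} and \eqref{defu} give the trajectory
\begin{equation}\label{sol}
\boxed{\;
\begin{aligned}
f_k(\Omega)&=\frac{e^{2\Omega}}{16\pi G}+\frac{k^2}{16\pi^2}\,\rho(y),\\
V_k(\Omega)&=\frac{\Lambda\,e^{4\Omega}}{8\pi G}+\frac{k^4}{16\pi^2}\,\big[2\Omega-U(y)\big].
\end{aligned}\;}
\end{equation}
For $k\to0$ it tends to the split-symmetric functions \eqref{split}.

\subsection{Convergence level by level}

The level couplings are derivatives of \eqref{sol}, so we need bounds on all
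derivatives of $\rho$ and $U$.

\medskip
\noindent{\bf (A) The ultraviolet.} On the unstable manifold, $(\vp,a,\psi)$
differs from its fixed point value by $O(e^{\theta_1y})$ as $y\to-\infty$. All its
derivatives are $O(e^{\theta_1y})$ too, because by \eqref{ode} they are smooth
functions of $(\vp,a,\psi)$ which vanish at the fixed point. Since $w$ grows at
most linearly, $|w-w_*|\le Ce^{\theta_1y}$ holds for all $y$. As $\theta_1<4$,
equation \eqref{U} gives $u-u_*=O(e^{\theta_1y})$ for $y\to-\infty$. The equation
$u'=4u-w$ extends this to all derivatives. Hence {\it at every level, $\vp$ and
$u$ approach the fixed point like $k^{-\theta_1}$ or faster.}

\medskip
\noindent{\bf (B) The infrared.} Here the coefficients of \eqref{ode} are
unbounded, and a separate argument is needed. Put $\varepsilon=1/\vp$ and
$Y=(X,\zeta)$. Then $a=2-\varepsilon(\frac{19}6+X)$ and
$\varepsilon'=-a\varepsilon$, and \eqref{Xzeta} becomes
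\begin{equation}\label{stiff}
\varepsilon Y'=F(Y,\varepsilon)\equiv
\begin{pmatrix}-12X/\zeta-2(1+a)\\ -12(\zeta-1)-\varepsilon(8-6a)\zeta\end{pmatrix}.
\end{equation}
By \eqref{trap}, $Y$ stays in the rectangle $|X|\le\frac23$,
$\frac23\le\zeta\le\frac43$, on which $F$ is smooth. At $\varepsilon=0$,
\[
\partial_YF=\begin{pmatrix}-12/\zeta&12X/\zeta^2\\0&-12\end{pmatrix},\qquad
\xi\cdot(\partial_YF)\,\xi\le-9\xi_1^2+18|\xi_1\xi_2|-12\xi_2^2\le-|\xi|^2 .
\]

We show by induction that every derivative $Y^{(n)}$ is bounded for $y\ge0$. Let
$n\ge1$ and assume this for all lower orders. Then
$\varepsilon^{(j)}=O(\varepsilon)$ for $j\le n$. Differentiating \eqref{stiff} $n$
times gives
\[
\varepsilon\,Y^{(n+1)}=(\partial_YF-n\varepsilon')\,Y^{(n)}+O(1).
\]
Since $\varepsilon\to0$, we obtain for large $y$
\[
\tfrac12\,\varepsilon\,\big(|Y^{(n)}|^2\big)'\le-\tfrac12|Y^{(n)}|^2+C|Y^{(n)}| .
\]
Thus $|Y^{(n)}|$ decreases whenever it exceeds $2C$, and so it is bounded.

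Together with (A), this shows that $X$ and $w'=6a-\zeta'/\zeta$ are bounded on the
real line along with all their derivatives. By \eqref{rho} and \eqref{U}, the same
holds for $\rho$ and $U'$. Inserting \eqref{sol} into \eqref{levels}, we find for
all $k>0$ and all $p\ge0$
\begin{equation}\label{rates}
\bigg|\frac1{G_k^{(p)}}-\frac1G\bigg|\le C_p\,k^2,\qquad
\bigg|\frac{\Lambda_k^{(p)}}{G_k^{(p)}}-\frac\Lambda G\bigg|
\le C_p\,k^4\big(1+\delta_{p0}\,|\ln Gk^2|\big).
\end{equation}
The constants $C_p$ do not depend on $k$, $G$ or $\Lambda$. {\it All of the
infinitely many split-symmetry conditions are met at $k=0$.}

\subsection{Uniqueness}

\noindent{\bf (A) Among solutions of the Ward identity.} Consider any solution of
\eqref{pde} and \eqref{ward} which approaches the fixed point for $k\to\infty$,
together with its first two $\Omega$-derivatives. Its orbit $(\vp,a,\psi)$ lies on
the unstable manifold of \eqref{ode}. So it is the upper branch, the equilibrium
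itself, or the lower branch.

By \eqref{tangent}, the lower branch starts in the region $\vp<\vp_*$, $a<0$,
$\psi>\vp+\frac23$. It stays there as long as it exists. Indeed, at $a=0$ the
first inequality in \eqref{apos} is reversed, so $a'\le4P(\vp)/(3\vp)<0$. At
$\psi=\vp+\frac23$ we have $(\psi-\vp)'=-a(5\psi+\vp)>0$.

On the lower branch and at the equilibrium, therefore,
$f_k\le k^2\vp_*/16\pi^2$, and \eqref{split} cannot be reached with a finite $G$.
On the upper branch the only freedom is the origin of $y$ and the constant $B$.
These are fixed by $G$ and $\Lambda$.

\medskip
\noindent{\bf (B) Without assuming the Ward identity.} In \cite{BR} split-symmetry
is imposed at $k=0$ only. This suffices here too, within the following class. We
call a smooth solution of \eqref{pde} on the $(t,\Omega)$-plane {\it regular} if
\begin{equation}\label{regular}
\vp\ge\tfrac32,\qquad\psi\ge2,\qquad|X|\le\tfrac23,\qquad|\partial_\Omega\vp|\le3\vp .
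\end{equation}
We call a function {\it tempered} if it and its first two $\Omega$-derivatives are
bounded by a polynomial in $|t|+|\Omega|$. A solution restores split-symmetry
{\it at the canonical rate} if
\begin{equation}\label{canon}
k^{-2}\Big(f_k-\frac{e^{2\Omega}}{16\pi G}\Big)\quad\text{and}\quad
k^{-4}\Big(V_k-\frac{\Lambda e^{4\Omega}}{8\pi G}\Big)\quad\text{are tempered.}
\end{equation}
The trajectory \eqref{sol} satisfies \eqref{regular} and \eqref{canon}.

Let $(\tilde\vp,\tilde u)$ be another such solution with the same $G$ and
$\Lambda$. The differences $\mu=\tilde\vp-\vp$ and $\nu=\tilde u-u$ are tempered.
In the Appendix we prove that, for any two regular solutions with tempered
differences, the quantity
\begin{equation}\label{energy}
E(t)=\int\frac{\md\Omega}{\cosh(\Omega/5)}
\Big[(\partial_\Omega\mu)^2+6\mu^2+\tfrac49(\partial_\Omega\nu)^2\Big]
\end{equation}
obeys
\begin{equation}\label{contract}
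E(t)\le e^{-2(t-t_0)/5}\,E(t_0)\qquad\text{for }t\ge t_0 .
\end{equation}
Since $E(t_0)$ grows at most polynomially, the limit $t_0\to-\infty$ gives $E=0$.
Hence $\mu=0$, and $\nu$ depends on $t$ only. Equation \eqref{pde} then reduces to
$\partial_t\nu=-4\nu$, whose only tempered solution is $\nu=0$. Neither Asymptotic
Safety nor the Ward identity was assumed for $(\tilde\vp,\tilde u)$.

\medskip
\noindent{\bf Summary:} {\it For every $G>0$ and $\Lambda\in\mathbb R$, equation
\eqref{sol} defines a smooth solution of \eqref{pde} for all $k>0$ and all
$\Omega$. It obeys the Ward identity, approaches the fixed point \eqref{fp} at all
levels for $k\to\infty$, and restores split-symmetry at all levels for $k\to0$ with
the bounds \eqref{rates}. It is the only asymptotically safe solution of the Ward
identity with this infrared limit. It is also the only regular solution which
reaches this limit at the canonical rate.}

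\section{Comparison with the single-metric truncation}\label{s:sm}

The single-metric approximation in our scheme inserts $\vp\propto e^{2\Omega}$ and
$v\propto e^{4\Omega}$ into the trace and then sets $\Omega=0$. By
\eqref{dimless} this gives $\psi=\vp$ and $X=-\frac12$, so that
$\partial_t\vp=-2\vp+\frac83$. Its solution is $1/G_k=1/G+4k^2/3\pi$. The all-level
result, from \eqref{rhobound} and \eqref{sol}, is
\begin{equation}
\frac{5k^2}{4\pi}<\frac1{G_k^{(0)}}-\frac1G<\frac{19k^2}{12\pi}\qquad\text{for all }k>0 .
\end{equation}

\noindent{\bf (A)} In the infrared the leading corrections agree. Since $Y'$ is
bounded and $\varepsilon\to0$, equation \eqref{stiff} forces $\zeta\to1$ and
$X\to-\frac12$. Hence $\rho\to\frac43$.

\noindent{\bf (B)} In the ultraviolet the back-reaction of the higher levels is
visible. It moves the fixed point value of Newton's constant from
$3\pi/4\approx2.36$ to $2.06$, and the exponent from $2$ to $2.21$.

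\noindent{\bf (C)} By \eqref{tw} and \eqref{trap},
$\partial_tf_k=k^2(\frac{19}6+X)/16\pi^2>0$. In this truncation the graviton
coupling is thus anti-screening at every scale and for every $\Omega$.

\section{Summary and conclusion}\label{s:end}

\subsection{The main results}

\noindent{\bf (A)} The conformally projected bi-metric flow closes at all orders in
$\Omega$ on the two equations \eqref{pde}. They contain graviton and ghost loops
and the back-reaction of the symmetry breaking couplings.

\noindent{\bf (B)} Asymptotic Safety and Background Independence coexist in this
infinite dimensional theory space. The trajectories are complete for either sign
of $\Lambda$.

\noindent{\bf (C)} The fixed point has a continuum of relevant directions, but the
symmetry restoring trajectories carry only the two parameters $G$ and $\Lambda$.

\noindent{\bf (D)} For regular solutions, imposing split-symmetry at $k=0$ at the
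canonical rate selects the same trajectories as imposing the Ward identity at all
scales together with Asymptotic Safety and a finite $G$.

\subsection{Outlook}

These statements are proved for \eqref{pde}, and not for the exact flow
\eqref{frge}. We have used one gauge, one parametrization and the sharp cutoff,
and the numerical values depend on these choices. The absence of a singularity at
$\Lambda>0$ relies on the parametrization of \cite{falls}. Terms of higher order in
the curvature are omitted. The kinetic terms are tied to $f_k$ and do not have flow
equations of their own. Of the modified split Ward identities at $k>0$, only the
one for constant rescalings has been established.

The most important extension is a potential for the traceless part of the
fluctuation. Vertex expansions resolve its lowest orders, while the conformal
projection does not see it. Gravitons have a positive kinetic term, so their
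contribution to the diffusion in field space has the opposite sign. The argument
for \eqref{contract} does not apply to them, and restoration at all traceless
levels remains open.

\appendix
\section{The contraction estimate}

We prove \eqref{contract}. In this appendix a prime denotes $\partial_\Omega$. Let
$W=1/\cosh(\Omega/5)$ and $\ell=W'/W$, so that $|\ell|\le\frac15$ and
$(4+\ell)^2\le18$. Put
\[
\delta=\tilde\psi-\psi=\mu+\cD\nu/12,\qquad\beta=\max(\psi,\tilde\psi)\ge2 .
\]

\paragraph{Equations for the differences.} By \eqref{dimless},
\[
\tfrac1{12}(\cD\mu-2\mu)=\tilde\psi\tilde X-\psi X
=\tilde\psi(\tilde X-X)+X\delta=\psi(\tilde X-X)+\tilde X\delta .
\]
At each point we use the form in which $\tilde X-X$ is multiplied by $\beta$. Then
\eqref{pde} gives
\begin{align}
\partial_t\mu&=-2\mu+\frac{\cD\mu-2\mu-12X_\circ\delta}{12\beta},\label{mu}\\
\partial_t\nu&=-4\nu+5\ln\frac{\tilde\vp}\vp+\frac\delta{\psi_\circ}.\label{nu}
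\end{align}
Here $X_\circ$ is $X$ or $\tilde X$, so $|X_\circ|\le\frac23$. By the mean value
theorem, $2\le\psi_\circ\le\beta$. We never differentiate $\beta$, $X_\circ$ or
$\psi_\circ$. The right-hand sides are polynomially bounded and $W$ decays
exponentially. The integrations by parts below are therefore justified by
inserting a compactly supported cutoff in $\Omega$ and removing it.

\paragraph{The $\mu$ part.} Let $E_1=\int W(\mu'^2+6\mu^2)$ and
$Z=\mu''+\ell\mu'-6\mu$. Then $\frac12\partial_tE_1=-\int WZ\,\partial_t\mu$. The
numerator in \eqref{mu} is $Z+M$, where
\[
M=4\mu-(4+\ell)\mu'-12X_\circ\delta,\qquad M^2\le64\mu^2+72\mu'^2+128\delta^2 .
\]
Using $-Z(Z+M)\le M^2/4$ and $\beta\ge2$, we obtain
\begin{equation}\label{E1}
\tfrac12\partial_tE_1\le-2E_1+\int\frac{WM^2}{48\beta}
\le\int W\Big[-\tfrac54\mu'^2-\tfrac{34}3\mu^2+\frac{8\delta^2}{3\beta}\Big].
\end{equation}

\paragraph{The $\nu$ part.} Let $E_2=\int W\nu'^2$. From \eqref{nu},
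\[
\tfrac12\partial_tE_2=-4E_2+5\int W\nu'\Big(\ln\frac{\tilde\vp}\vp\Big)'
-\int W(\nu''+\ell\nu')\frac\delta{\psi_\circ}.
\]
In the last term $\nu''+\ell\nu'=12\delta-N$, with $N=12\mu-(4+\ell)\nu'$. Therefore
\[
-\frac{(12\delta-N)\delta}{\psi_\circ}\le\frac{-6\delta^2+N^2/24}{\psi_\circ}
\le-\frac{6\delta^2}\beta+6\mu^2+\tfrac34\nu'^2 .
\]
In the middle term $(\ln\tilde\vp-\ln\vp)'=(\mu'-\mu\vp'/\vp)/\tilde\vp$. By
\eqref{regular}, its integrand is at most $W$ times
\[
\tfrac{10}3|\nu'||\mu'|+10|\nu'||\mu|\le3\nu'^2+\tfrac{50}{27}\mu'^2+\tfrac{50}3\mu^2 .
\]
Altogether,
\begin{equation}\label{E2}
\tfrac12\partial_tE_2\le\int W\Big[-\tfrac14\nu'^2+\tfrac{50}{27}\mu'^2
+\tfrac{68}3\mu^2-\frac{6\delta^2}\beta\Big].
\end{equation}

\paragraph{The sum.} In $E=E_1+\frac49E_2$ the terms $\delta^2/\beta$ of \eqref{E1}
and \eqref{E2} cancel. We are left with
\[
\tfrac12\partial_tE\le-\int W\Big[\tfrac{415}{972}\mu'^2+\tfrac{34}{27}\mu^2
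+\tfrac19\nu'^2\Big]\le-\tfrac15E ,
\]
and \eqref{contract} follows.

\end{document}
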